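\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\ra{\rightarrow}
\def\bsh{\backslash}
\def\sbs{\subset}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\lb{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\z{\zeta}
\def\D{\Delta}
\def\Si{\Sigma}
\def\bc{\mathbb C}
\def\bp{\mathbb P}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\ddc{dd^{c}}
\def\Kob{\mathrm{Kob}}
\def\dist{\mathrm{dist}}
\def\nK{E_{\mathrm{nK}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{factd}[thm]{Fact/Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}

\title{Hyperbolicity of Fatou Sets}
\author{Claude}
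\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent{\scriptsize The Fatou set of a cohomologically hyperbolic automorphism of a compact K\"ahler manifold is Kobayashi hyperbolic modulo an explicit proper analytic subset. This extends to all dimensions the theorem of Dinh--Sibony and Moncet for surfaces.}

\subsection*{Introduction}

A Fatou component of a rational map of degree at least two omits the Julia set, so it is a hyperbolic Riemann surface, and the classification of periodic components starts there. In several variables, omitting a large set guarantees nothing. Ueda's theorem, \cite{ueda}, that the Fatou components of an endomorphism of $\bp^k$ of degree at least two are Stein and Kobayashi hyperbolic, rests instead on identifying the Julia set with the support of the Green current, {\it cf.} \cite{fs}, \cite{hp}.

For an automorphism $f$ of a compact K\"ahler manifold $X$ of dimension $k$ one has to iterate in both directions, since the basin of an attracting point is a copy of $\bc^k$. So let $F^+$, respectively $F^-$, be the largest open set on which the $f^n$, $n\geq 0$, respectively $n\leq 0$, are locally equicontinuous, and call $F=F^+\cap F^-$ the Fatou set. It can be non-empty in positive entropy, even on a K3 surface, \cite{mcm}. On a surface, an automorphism of positive entropy has two Green currents $T^\pm$, \cite{cantat}. Dinh and Sibony, \cite{ds}, and Moncet, \cite{moncet}, showed that the complement of their supports, and with it $F$, is hyperbolic modulo the periodic curves, {\it cf.} the survey \cite{survey}.

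In higher dimension positive entropy is not enough, because one can multiply by a rotation of $\bp^1$. The standard hypothesis excluding this is that $f$ be {\it cohomologically hyperbolic}: one of its dynamical degrees $d_0,\dots,d_k$ is strictly larger than all the others. For $k=2$ this is positive entropy, for $k=3$ it is $d_1\neq d_2$, and it holds whenever $f$ has simple action on cohomology. The following has, to our knowledge, remained open for $k\geq 3$.

\smallskip
\noindent{\bf Problem} {\it Is the Fatou set of a cohomologically hyperbolic automorphism hyperbolic modulo a proper analytic subset, and is it cut out by Green currents?}
\smallskip

What is particular to surfaces is that $T^++T^-$ is a positive current in a nef and big class. In general the sum of the two leading Green currents is not big, and the complement of its support can be covered by entire curves, \ref{rmk:sharp}.(c). We therefore use every class in $H^{1,1}(X,\br)$ which $f^*$ expands or contracts. Such a class need not contain a positive current, but it does contain a canonical current with continuous potentials, \ref{factd:green}. Let $J^+$, respectively $J^-$, be the union of the supports of these currents over the expanded, respectively contracted, classes, and put $\Om=X\bsh(J^+\cup J^-)$.

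\smallskip
\noindent{\bf Main Theorem} (\ref{prop:Z}, \ref{cor:hyp}--\ref{cor:vol}) {\it Let $f$ be a cohomologically hyperbolic automorphism of a compact K\"ahler manifold $X$. There is a proper invariant analytic subset $Z\sbs X$, each component of which is positive dimensional with a return map that is not cohomologically hyperbolic, such that:

\smallskip
\noindent{\em (a)} $\Om$ is locally Stein, contains $F$, and is hyperbolically embedded modulo $Z$, i.e. on each compact subset of $X\bsh Z$ its Kobayashi metric is bounded below by a multiple of the K\"ahler metric. A component of $\Om$ whose closure misses $Z$ is Stein.

\smallskip
\noindent{\em (b)} $F^+$ is disjoint from $J^+$. Conversely, a point outside $J^+$ belongs to $F^+$ as soon as the closure of its forward orbit misses $Z$.

\smallskip
\noindent{\em (c)} If $f$ preserves a finite measure of full support, for instance if $X$ has non-negative Kodaira dimension, then $F\bsh Z=\Om\bsh Z$, and each component of this set is a rotation domain of an iterate of $f$.}
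\smallskip

A rotation domain is an invariant connected open set on which the map generates a relatively compact group of automorphisms. The set $Z$ is defined by cohomology alone, \ref{defn:neutral}. For $k=2$ it is the union of the periodic curves, and for $k=3$ it is the union of the periodic curves and the periodic surfaces of zero entropy. When it is empty one has the exact counterpart of Ueda's theorem: $J^\pm$ are the Julia sets of $f^{\pm1}$, and the Fatou components are Stein and hyperbolically embedded. We do not claim that the Kobayashi metric degenerates at every point of $Z$.

For bimeromorphic maps the hyperbolicity of the whole Fatou set is false, \ref{warning:monomial}, but it survives where there is recurrence.

\smallskip
\noindent{\bf Complement} (\ref{prop:rot}) {\it Every rotation domain of a cohomologically hyperbolic bimeromorphic map of a compact K\"ahler manifold is hyperbolic modulo a proper analytic subset.}
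\smallskip

The proof has two parts. The first is that, for a K\"ahler class $\om$, the class $(f^n)^*\om+(f^{-n})^*\om$ dominates an exponentially large multiple of $\om$. For projective varieties, inequalities of this kind are due to Matsuzawa and Wang, \cite{mw}, and Xie, \cite{xie}, and in \S\ref{SS:degrees} we transpose Xie's method of mixed degrees to the K\"ahler setting. The part of cohomology which is neither expanded nor contracted grows only polynomially, so it can be discarded. What remains is a big class, which has a bounded potential on $\Om$. This gives hyperbolicity off an uncontrolled base locus. The second part shrinks that locus to $Z$. The difficulty is that a disc centred near a subvariety need not lie in it, so that one cannot simply induct on the dimension. It is met by a statement in which there is no dynamics.

\smallskip
\noindent{\bf Main Lemma} (\ref{prop:main}) {\it Let $P\sbs H^{1,1}(X,\br)$ be a subspace, and $x$ a point reached by a descending chain of analytic sets on each stratum of which some class in $P$ is positive, in the sense of \ref{defn:positive}. Then holomorphic discs centred near $x$, on which the classes in $P$ have uniformly bounded potentials, have uniformly bounded derivative at the origin.}
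\smallskip

Potentials on successive strata are glued by taking maxima, as in \cite{paun}, \cite{dp}. Here, however, they belong to different cohomology classes, and it is the bound on the discs that allows them to be compared. An argument of Sibony, \cite{sibony}, then bounds the derivative. All of this is in \S\ref{S:pot}, and the dynamical consequences are drawn in \S\ref{S:dyn}.

\section{Potential Theory}\label{S:pot}

\subsection{Discs with bounded potentials}\label{SS:discs}

Manifolds are connected, analytic subsets are closed, $\D$ is the unit disc, and $\ddc=\frac{i}{\pi}\partial\bar\partial$. We write $\Kob_U$ for the infinitesimal Kobayashi metric of $U$. The Kobayashi pseudo-distance is its integrated form, \cite{royden}. So if $\Kob_U$ is locally bounded below by a Hermitian metric off a closed set $N$, then $U$ is hyperbolic modulo $N$: distinct points are at positive distance unless both lie in $N$. All our lower bounds come from the following form of the argument of \cite{sibony}.

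\begin{fact}\label{fact:sibony}
Let $\z$ be coordinates identifying an open set $V$ of a complex manifold $M$ with the ball $\{|\z|<3\}$, and $\vp:\D\ra M$ a holomorphic map with $\vp(0)\in\{|\z|<1\}$. Suppose that $s\leq 0$ is subharmonic on $\D$, and $\ddc s\geq\e\,\vp^*\ddc|\z|^2$ on $\vp^{-1}(V)$, where $\e>0$. Then, for a constant $c$ depending only on the dimension,
$$\log|(\z\circ\vp)'(0)|\leq-\frac{c}{\e}\,s(0).$$
\end{fact}
\begin{proof}
Fix a smooth $\chi\geq0$ with compact support in $[0,1)$ and equal to $1$ near $0$. For $a=\z(\vp(0))$ put $\ell=\chi(|\z-a|)\log|\z-a|$, extended by zero to $M$. Then $\ell\leq 0$, its support is compact in $V$, and $\ddc\ell\geq-c\,\ddc|\z|^2$. We may suppose $\vp$ non-constant, so that $w=\ell\circ\vp+(c/\e)s$ is subharmonic and non-positive. Since $w-\log|z|$ is bounded above near $0$, the maximum principle gives $w\leq\log|z|$. Now let $z\ra0$ along a sequence on which $s(z)\ra s(0)$.
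\end{proof}

From now on $(X,\om)$ is a compact K\"ahler manifold. We fix a norm on $H=H^{1,1}(X,\br)$, and a linear choice $\a\mapsto\theta_\a$ of smooth closed real representatives. Let $P\sbs H$ be a linear subspace, and $P^*_R$ the closed ball of radius $R$ in its dual.

\begin{defn}\label{defn:bounded}
A holomorphic map $\vp:\D\ra X$ is {\it $R$-bounded} if there is a smooth $h:\D\ra P^*_R$ such that $\ddc\langle h,\a\rangle=\vp^*\theta_\a$ for all $\a\in P$.
\end{defn}

\begin{defn}\label{defn:positive}
A point $x\in X$ is {\it $P$-positive} if there are analytic subsets
$$X=W_0\supset W_1\supset\dots\supset W_{l+1},\qquad x\in W_l\bsh W_{l+1},$$
and classes $\a_0,\dots,\a_l\in P$ with the following properties. Each $\Si_j=W_j\bsh W_{j+1}$ is a locally closed complex submanifold, possibly a point. It carries a smooth function $\psi_j$ such that the sets $\{\psi_j\geq t\}$, $t\in\br$, are compact, and $\theta_{\a_j}|_{\Si_j}+\ddc\psi_j>0$.
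\end{defn}

To compare potentials of different classes we carry the values of $h$ as extra variables.

\begin{defn}\label{defn:adm}
For $O\sbs X$ open, a function $u$ on $O\times P^*_R$ is {\it admissible} if each point of $O$ has a neighbourhood over which $u$ is a finite maximum
$$u(y,\xi)=\max_i\,\bigl(\psi_i(y)+\langle\xi,\a_i\rangle\bigr),$$
with $\psi_i$ smooth, $\a_i\in P$ and $\theta_{\a_i}+\ddc\psi_i\geq0$. It is {\it strict at $x$} if over a neighbourhood of $x$ it is a single such term, with $\theta_\a+\ddc\psi>0$.
\end{defn}

An admissible function is continuous, and $u(\vp,h)$ is subharmonic for $(\vp,h)$ as in \ref{defn:bounded}.

\begin{lem}\label{lem:glue}
If $x$ is $P$-positive, then for every $R$ there is an admissible function on $X\times P^*_R$ which is strict at $x$.
\end{lem}
\begin{proof}
By descending induction on $j$ we construct an admissible function over a neighbourhood of $W_j$, which for $j\leq l$ is strict at $x$. For $j=l+1$ take the function $0$. For the inductive step write $W,W',\Si,\psi,\a$ for $W_j,W_{j+1},\Si_j,\psi_j,\a_j$, and let $u$ be the function already constructed over an open set $O\supset W'$.

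Choose an open set $O'$ with $W'\sbs O'\Subset O$. If $j=l$ we also ask that $x\notin\overline{O'}$. Choose $b>0$ such that
\begin{equation}\label{eq:b}
|u(y,\xi)|+|\langle\xi,\a\rangle|<b\quad\text{on }\overline{O'}\times P^*_R.
\end{equation}
Since $W\bsh O'$ is compact in $\Si$, after adding a constant to $\psi$ we have $\psi>b$ on it. Since $\{\psi\geq-b\}$ is compact and disjoint from $W'$, there is an open set $O''$ with $W'\sbs O''\Subset O'$ and $\psi<-b$ on $\Si\cap\overline{O''}$.

The set $L=W\bsh O''$ is compact in $\Si$. Extend $\psi$ smoothly to a neighbourhood of $L$ in $X$, and add a large multiple of the squared distance to $\Si$. The latter is smooth near $L$, and at points of $L$ its Levi form is semi-positive with kernel the tangent space of $\Si$. So we obtain an extension, still written $\psi$, with $\theta_\a+\ddc\psi>0$ on an open set $N\supset L$ of $X$. By continuity there is an open set $O_1\supset W$ such that
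$$O_1\bsh O''\sbs N,\qquad\psi>b\ \text{ on }O_1\bsh O',\qquad\psi<-b\ \text{ on }O_1\cap\partial O''.$$
For $y\in O_1$ put
$$u_1(y,\xi)=\begin{cases}
u(y,\xi)& y\in\overline{O''},\\
\max\bigl(u(y,\xi),\,\psi(y)+\langle\xi,\a\rangle\bigr)& y\in O'\bsh\overline{O''},\\
\psi(y)+\langle\xi,\a\rangle& y\notin O'.
\end{cases}$$
By \eqref{eq:b}, $u_1=u$ near $O_1\cap\partial O''$, and $u_1=\psi+\langle\xi,\a\rangle$ near $O_1\cap\partial O'$. Hence $u_1$ is admissible. If $j=l$ it is given near $x$ by the third line. If $j<l$ then $x\in W'$, and $u_1=u$ near $x$. In both cases it is strict at $x$.
\end{proof}

This brings us to the Main Lemma.

\begin{prop}\label{prop:main}
Let $K\sbs X$ be a compact set of $P$-positive points, and $R>0$. There is a constant $C$ such that $\Vert\vp'(0)\Vert_\om\leq C$ for every $R$-bounded $\vp$ with $\vp(0)\in K$.
\end{prop}
\begin{proof}
By compactness it suffices to treat origins close to a given $x\in K$. Take $u$ as in \ref{lem:glue}, and add a constant so that $-m\leq u\leq0$. Choose coordinates $\z$ centred at $x$ such that over $\{|\z|<3\}$ the function $u$ is a single term, with $\theta_\a+\ddc\psi\geq\e\,\ddc|\z|^2$. Then \ref{fact:sibony} applies to $s=u(\vp,h)$, and gives the bound $cm/\e$.
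\end{proof}

\subsection{Big classes and degrees}\label{SS:degrees}

A class is big if it contains a K\"ahler current. We collect what we need about this.

\begin{fact}\label{fact:big}
Let $M$ be a compact K\"ahler manifold of dimension $m$, and $a,b,c$ nef classes on it.
\begin{enumerate}
\item[(a)] (\cite{dp}) If $a^m>0$ then $a$ is big. Also, for every proper analytic subset of $M$ there is a quasi-psh function which is smooth off it and tends to $-\infty$ along it.
\item[(b)] (\cite[3.17]{boucksom}) For a big class $\a$, let $\nK(\a)$ be the set of points where every K\"ahler current in $\a$ has positive Lelong number. This is a proper analytic subset, and it is the singular set of some K\"ahler current in $\a$ with analytic singularities.
\item[(c)] (\cite{popovici}) If $a^m>m\,a^{m-1}b$ then $a-b$ is big.
\item[(d)] (Khovanskii--Teissier and its reverse, see \cite{lx}) The sequence $a^ib^{m-i}$ is log-concave in $i$, and
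$$\binom{m}{i}\,(a^ib^{m-i})\,(b^ic^{m-i})\geq(b^m)\,(a^ic^{m-i}).$$
\end{enumerate}
\end{fact}

Let $g$ be a bimeromorphic self-map of such an $M$, and $L$ a nef and big class. Given $n>0$, choose a K\"ahler modification $\mu$ of $M$ such that $\mu_\pm=g^{\pm n}\circ\mu$ are holomorphic. Write $L_{\pm n}=\mu_\pm^*L$, and $L$ again for $\mu^*L$, and put
$$\deg_i(g^n)=L_n^i\,L^{m-i},\qquad d_i=\lim_n\,\deg_i(g^n)^{1/n}.$$
For $L$ K\"ahler the limits exist and are bimeromorphic invariants, \cite{dsreg}. They are the dynamical degrees. Any nef and big $L$ gives the same limits. Indeed, it lies between two K\"ahler classes in the pseudo-effective order, and one can replace the factors one at a time.

\begin{lem}\label{lem:xie}
If $g$ is cohomologically hyperbolic, there is $\lb>1$ such that $L_n+L_{-n}-\lb^nL$ is big for all large $n$.
\end{lem}
\begin{proof}
We first show that for $i+j=m-1$, and a constant $C$ independent of $n$,
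\begin{equation}\label{eq:mixed}
L_n^i\,L_{-n}^j\,L\leq C\deg_i(g^n)\deg_{i+1}(g^n).
\end{equation}
The numbers $\delta_r=L_{-n}^rL^{m-r}=\deg_{m-r}(g^n)$ are positive and log-concave in $r$. So for $t=\delta_{j+1}/\delta_j$ we have $t^{j+1-r}\delta_r\leq t\delta_j$ whenever $0\leq r\leq j+1$. For $c=L_{-n}+tL$ it follows that
$$L^ic^{j+1}\leq2^{j+1}t\,\delta_j,\qquad\text{while}\qquad L_n^ic^{j+1}\geq t\,L_n^iL_{-n}^jL.$$
Applying \ref{fact:big}.(d) to $L_n,L,c$, and dividing by $t$, gives \eqref{eq:mixed}.

Now let $d_p$ be the largest degree, and $a=L_n+L_{-n}$. Then
$$a^m\geq L_n^pL_{-n}^{m-p}=\deg_p(g^{2n}),\qquad a^{m-1}L\leq C'\sum_{i=0}^{m-1}\deg_i(g^n)\deg_{i+1}(g^n).$$
By hypothesis $d_p^2>\max_id_id_{i+1}$. For any $\lb$ strictly between $1$ and the ratio of these numbers, \ref{fact:big}.(c) applies to $a$ and $\lb^nL$ once $n$ is large.
\end{proof}

\section{Fatou sets}\label{S:dyn}

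\subsection{Green currents}\label{SS:green}

Until \S\ref{SS:rot}, $f$ is an arbitrary automorphism of $X$. Write $A$ for the action of $f^*$ on $H$, and
$$H=H^+\oplus H^0\oplus H^-$$
for the decomposition according as the eigenvalues of $A$ have modulus $>1$, $=1$ or $<1$. We apply \S\ref{SS:discs} with $P=H^+\oplus H^-$. The usual telescoping series for Green functions, {\it cf.} \cite{hp}, \cite{ds}, makes no use of positivity, and gives:

\begin{factd}\label{factd:green}
There are continuous functions $g_\a$ on $X$, linear in $\a\in P$, such that the currents $G_\a=\theta_\a+\ddc g_\a$ satisfy $f^*G_\a=G_{A\a}$. We put
$$J^\pm=\bigcup_{\a\in H^\pm}\mathrm{supp}\,G_\a,\qquad\Om=X\bsh(J^+\cup J^-).$$
The unions may be taken over bases, so $J^\pm$ are closed, and they are invariant.
\end{factd}
\begin{proof}
By the $\ddc$-lemma, $f^*\theta_\a=\theta_{A\a}+\ddc v_\a$ with $v_\a$ smooth and linear in $\a\in H$. For $\a\in H^+$ the series
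$$g_\a=\sum_{n\geq0}v_{A^{-n-1}\a}\circ f^n$$
converges uniformly, and $G_\a=\lim_n(f^n)^*\theta_{A^{-n}\a}$. The last formula gives the functional equation, and shows that $G_\a$ does not depend on the choice of $\theta$. For $H^-$ use $f^{-1}$ in place of $f$.
\end{proof}

Let $\eta$ be a K\"ahler form, and write its class as $\eta_++\b$, with $\eta_+\in H^+$ and $\b\in H^0\oplus H^-$. Then $\eta=G_{\eta_+}+\theta_\b+\ddc r_0$ with $r_0$ continuous. Thus for $n\geq1$,
\begin{equation}\label{eq:expand}
(f^n)^*\eta=G_{A^n\eta_+}+\theta_{A^n\b}+\ddc r_n,\qquad\Vert A^n\b\Vert+\sup_X|r_n|=O(n^{e}),
\end{equation}
for some $e$, where $r_n=r_0\circ f^n+\sum_{j<n}v_{A^j\b}\circ f^{n-1-j}$. The first term cannot be hidden by the others, because of:

\begin{claim}\label{claim:linear}
Let $\ell$ be a linear map from $H^+$ to a finite dimensional normed space, and $\a\in H^+$. If $\ell(A^n\a)$, $n\geq0$, grows at most polynomially, then $\ell(\a)=0$.
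\end{claim}
\begin{proof}
The rational function $\ell\bigl((1-tA)^{-1}\a\bigr)=\sum_n\ell(A^n\a)t^n$ vanishes at infinity and has no pole in $|t|\geq1$. By hypothesis it has none in $|t|<1$ either, so it is zero.
\end{proof}

\begin{prop}\label{prop:stein}
The open set $X\bsh J^+$ contains $F^+$ and is locally Stein. The same holds for $J^-$ and $F^-$, so $\Om$ contains $F$ and is locally Stein.
\end{prop}
\begin{proof}
Let $\tau$ be a test form supported in $F^+$. By Cauchy's estimates the forms $(f^n)^*\eta$, $n\geq0$, are uniformly bounded on its support. By \eqref{eq:expand} and \ref{claim:linear}, $\langle G_{\eta_+},\tau\rangle=0$. As $\eta$ varies the $\eta_+$ span $H^+$, so $F^+\cap J^+=\emptyset$.

For the second assertion we verify the continuity principle, {\it cf.} \cite{dg}. Let $V\simeq\D^{k-1}\times\D$ be an open polydisc in $X$ whose Hartogs figure
$$V_0=\{(z,w)\in V:\ \Vert z\Vert<\e\ \text{ or }\ |w|>1-\e\}$$
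misses $J^+$. We must show that $V$ misses $J^+$. If not, $G_{\eta_+}|_V\neq0$ for some $\eta$. Norm the finite dimensional space of the currents $G_\a|_V$, $\a\in H^+$, and let $m_n$ be the norm of $G_{A^n\eta_+}|_V$. By \ref{claim:linear} there is a subsequence along which $m_n/n^e\ra\infty$, and $m_n^{-1}G_{A^n\eta_+}|_V$ tends to a current $S\neq0$ which vanishes on $V_0$. By \eqref{eq:expand}, $S$ is also the limit of $m_n^{-1}(f^n)^*\eta$. So it is positive, and $S=\ddc s$ with $s$ psh on $V$.

The closed holomorphic form $\partial s$ on $V_0$ extends to $V$ by Hartogs' theorem. After subtracting a pluriharmonic function we may therefore suppose that $s=0$ on $V_0$. The maximum principle in $w$ gives $s\leq0$ on $V$. Thus $s$ attains its maximum, so $s=0$, which contradicts $S\neq0$.
\end{proof}

\subsection{The exceptional set}\label{SS:Z}

An analytic subset is {\it periodic} if an iterate of $f$ preserves it, in which case its irreducible components are periodic too. Let $Y$ be irreducible, of positive dimension, and of period $q$. Canonical resolution of singularities, \cite{bm}, provides a compact K\"ahler manifold $\tilde Y$ and a modification $\pi:\tilde Y\ra Y$, which is an isomorphism over the smooth locus, such that $f^q$ lifts to an automorphism of $\tilde Y$. We call this lift the return map of $Y$. We say that $\a\in H$ is big on $Y$ if $\pi^*\a$ is big, a condition which may be tested on any K\"ahler resolution.

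\begin{defn}\label{defn:neutral}
Such a $Y$ is {\it neutral} if no class in $P$ is big on it. The {\it exceptional set} $Z$ is the union of all the neutral subvarieties.
\end{defn}

\begin{lem}\label{lem:neutral}
If the return map of $Y$ is cohomologically hyperbolic then $Y$ is not neutral. If all its dynamical degrees are $1$, i.e. it has zero entropy, then $Y$ is neutral.
\end{lem}
\begin{proof}
Replacing $f$ by $f^q$ does not change $P$, so suppose that $q=1$. Write $\om$ also for its class, and let $b_n$ be the component of $A^n\om+A^{-n}\om$ in $H^0$. It grows at most polynomially, so there are $C,e$ such that $Cn^e\om-b_n$ is K\"ahler for all $n\geq1$. The class
$$A^n\om+A^{-n}\om-b_n=\bigl(A^n\om+A^{-n}\om-Cn^e\om\bigr)+\bigl(Cn^e\om-b_n\bigr)$$
belongs to $P$. For large $n$ the first bracket is big on $Y$, by \ref{lem:xie} applied to $L=\pi^*\om$, and the second is nef. This proves the first assertion.

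In the second case, the return map and its inverse both have spectral radius $1$ on $H^{1,1}(\tilde Y,\br)$. So all the eigenvalues there have modulus $1$, and $\pi^*P=0$.
\end{proof}

Suppose that $Y$ is not neutral. For big classes we have $\nK(\a+\b)\sbs\nK(\a)\cap\nK(\b)$, and descending chains of compact analytic sets are stationary. Hence, among the sets $\nK(\pi^*\a)$ with $\a\in P$ big on $Y$, there is a smallest, say that of $\a_Y$. Since $AP=P$, it is invariant under the return map. Consequently
\begin{equation}\label{eq:B}
B(Y)=\mathrm{sing}(Y)\cup\pi\bigl(\nK(\pi^*\a_Y)\bigr)
\end{equation}
is a periodic proper analytic subset of $Y$. If $Y$ is a point we put $B(Y)=\emptyset$.

\begin{prop}\label{prop:Z}
The set $Z$ is invariant, and is a finite union of neutral subvarieties. It is therefore analytic, none of its components has a cohomologically hyperbolic return map, and $Z\neq X$ if $f$ is cohomologically hyperbolic. Moreover, every point of $X\bsh Z$ is $P$-positive.
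\end{prop}
\begin{proof}
Invariance follows from $AP=P$. Suppose that $Y$ is not neutral, and that $Y'\sbs Y$ is an irreducible subvariety of positive dimension not contained in $B(Y)$. By \ref{fact:big}.(b), some K\"ahler current in $\pi^*\a_Y$ can be pulled back to a resolution of the strict transform of $Y'$. There it dominates a smooth semi-positive closed form of positive volume, so $\a_Y$ is big on $Y'$ by \ref{fact:big}.(a). Thus every neutral subvariety of $Y$ lies in a component of $B(Y)$. By induction on the dimension, the neutral subvarieties of any periodic subvariety are contained in finitely many of them. Applied to $X$, and together with \ref{lem:neutral}, this proves everything but the last assertion.

Let $x\notin Z$, and put $W_0=X$. Given a periodic analytic set $W_j\ni x$, choose an irreducible component $Y$ of it through $x$. This is either a point, or is not neutral. Let $W_{j+1}$ be the union of $B(Y)$ and the other components of $W_j$. It is periodic and strictly smaller than $W_j$, so after finitely many steps we reach $W_{l+1}\not\ni x$.

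The stratum $\Si_j=Y\bsh W_{j+1}$ is smooth. If it is a point take $\a_j=0$ and $\psi_j=0$. Otherwise take $\a_j=\a_Y$, and a K\"ahler current $\pi^*\theta_{\a_Y}+\ddc\psi$ as in \ref{fact:big}.(b). Add to $\psi$ a small multiple of the function which \ref{fact:big}.(a) attaches to $\pi^{-1}(W_{j+1})$. The result still defines a K\"ahler current, is smooth on $\pi^{-1}(\Si_j)\simeq\Si_j$, and tends to $-\infty$ along the complement. So it is a function $\psi_j$ as required in \ref{defn:positive}.
\end{proof}

An automorphism of a curve has zero entropy, and an automorphism of a surface either has zero entropy or is cohomologically hyperbolic. So \ref{lem:neutral} yields the description of $Z$ for $k\leq3$ given in the introduction.

\subsection{Proof of the theorem}\label{SS:proof}

The next three statements hold for every automorphism. Cohomological hyperbolicity serves only to ensure that $Z\neq X$.

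\begin{cor}\label{cor:hyp}
For every compact $K\sbs X\bsh Z$ there is $c>0$ such that
$$\Kob_\Om(y,v)\geq c\,\Vert v\Vert_\om,\qquad y\in K\cap\Om,\quad v\in T_yX.$$
In particular $\Om$, and its subset $F$, are hyperbolic modulo $Z$, and every non-constant entire curve in $\Om$ lies in $Z$. A component $U$ of $\Om$ with $\overline U\cap Z=\emptyset$ is Stein.
\end{cor}
\begin{proof}
The $g_\a$ define a continuous map $\mathbf g:X\ra P^*_R$ for some $R$. On $\Om$ we have $\ddc g_\a=-\theta_\a$, so $\mathbf g$ is smooth there. Every $\vp:\D\ra\Om$ is therefore $R$-bounded, with $h=-\mathbf g\circ\vp$. The inequality now follows from \ref{prop:main} and \ref{prop:Z}.

For $x\in\overline U$, and $u$ as in \ref{lem:glue}, the function $u(y,-\mathbf g(y))$ is continuous on $X$ and psh on $\Om$. Its $\ddc$ dominates a positive multiple of $\om$ on the part of $\Om$ near $x$. A positive combination $v$ of finitely many such functions is bounded, and satisfies $\ddc v\geq\om$ on $U$. In particular $U\neq X$.

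By \ref{prop:stein}, $U$ is locally Stein. For such a domain in a compact K\"ahler manifold, the distance $\delta$ to the complement satisfies $\ddc(-\log\delta)\geq-C\om$ near the boundary, for some $C>0$, by \cite{elencwajg}, \cite{gw}. So for large $t$ the function $\max(-\log\delta,t)+(C+1)v$ is a continuous strictly psh exhaustion of $U$, and $U$ is Stein by \cite{narasimhan}.
\end{proof}

The inclusion $F^+\sbs X\bsh J^+$ was seen in \ref{prop:stein}. Its converse reads as follows.

\begin{cor}\label{cor:julia}
Let $x\notin J^+$, and let $K\sbs X\bsh Z$ be compact. The iterates $f^n$, $n\geq0$, such that $f^n(x)\in K$ are uniformly Lipschitz on a neighbourhood of $x$. In particular $x\in F^+$ if the closure of its forward orbit misses $Z$.
\end{cor}
\begin{proof}
Let $V\ni x$ be a coordinate ball missing $J^+$, and relatively compact in a larger one. For $\a=\a_++\a_-\in P$ we have, on $V$,
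$$(f^n)^*\theta_\a=G_{A^n\a}-\ddc(g_\a\circ f^n)=\theta_{A^n\a_-}+\ddc\bigl(g_{A^n\a_-}-g_\a\circ f^n\bigr).$$
The operators $A^n|_{H^-}$, $n\geq0$, are bounded, and the $\theta_\b$ have bounded potentials on $V$ which are linear in $\b$. So $(f^n)^*\theta_\a$ has a potential on $V$, necessarily smooth, which is linear in $\a$ and bounded by $R\Vert\a\Vert$, with $R$ independent of $n$. The image under $f^n$ of any disc in $V$ is thus $R$-bounded.

Let $K'\sbs X\bsh Z$ be a compact neighbourhood of $K$. Applied to the images of linear discs, \ref{prop:main} gives $\Vert Df^n(y)\Vert\leq C$ for all $y$ in a fixed ball about $x$, whenever $f^n(y)\in K'$. If $f^n(x)\in K$, then along each ray from $x$ this bound prevents $f^n$ from leaving $K'$ within a distance independent of $n$. On the ball of that radius, $\Vert Df^n\Vert\leq C$.
\end{proof}

\begin{cor}\label{cor:vol}
Suppose that $f$ preserves a finite measure of full support, as it does if $X$ has non-negative Kodaira dimension. Then every component of $\Om\bsh Z$ is a rotation domain of an iterate of $f$, and $F\bsh Z=\Om\bsh Z$.
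\end{cor}
\begin{proof}
If $H^0(X,mK_X)\neq0$ for some $m>0$, take an eigenvector $\sigma$ of $f^*$ in it. The measure $|\sigma|^{2/m}$ is finite, has full support, and is multiplied by a constant under $f$. Comparing total masses shows that it is invariant.

Let $U$ be a component of $\Om\bsh Z$. By Poincar\'e recurrence $U$ is preserved by some $f^q$, and contains a recurrent point. It is hyperbolic by \ref{cor:hyp}, so $\mathrm{Aut}(U)$ is a Lie group acting properly on it, \cite[\S5.4]{kobayashi}. A cyclic subgroup of a locally compact group is either relatively compact, or closed, infinite and discrete. Properness and recurrence exclude the second alternative for the group generated by $f^q$. So $U$ is a rotation domain, and in particular $U\sbs F$. The reverse inclusion is in \ref{prop:stein}.
\end{proof}

This proves the Main Theorem. Let us see why it has the shape that it does.

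\begin{rmk}\label{rmk:sharp}
Let $g$ be an automorphism of positive entropy of a K3 surface $S$ with a Siegel disc, \cite{mcm}, and $F_g$ its Fatou set.

\noindent{\bf (a)} The product of $g$ with a rotation of $\bp^1$ has positive entropy, with $d_1=d_2$. Its Fatou set $F_g\times\bp^1$ is covered by rational curves. So the hypothesis on the degrees cannot be dropped.

\noindent{\bf (b)} If we blow up the centre of the Siegel disc, the exceptional curve lies in the Fatou set. So $Z$ cannot be dropped.

\noindent{\bf (c)} Let $g'$ be a linear automorphism of positive entropy of a complex $2$-torus $S'$, and take $n$ so large that $g^n$ has larger entropy than $g'$. Then $g^n\times g'$ is cohomologically hyperbolic, and its two leading Green currents are pulled back from $S$. The complement of their supports contains $F_g\times S'$, which is covered by entire curves. So the lower eigenvalues cannot be dropped from the definition of $J^\pm$.
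\end{rmk}

\subsection{Rotation domains}\label{SS:rot}

For a bimeromorphic map the series of \ref{factd:green} is no longer available, and the theorem itself fails.

\begin{warning}\label{warning:monomial}
Let $g$ be the monomial map of $(\bp^1)^3$ defined by an integer matrix with characteristic polynomial $t^3-5t^2+6t-1$. The eigenvalues satisfy $\lb_1>\lb_2>1>\lb_3>0$. So $d_2=\lb_3^{-1}=\lb_1\lb_2$ exceeds $d_1=\lb_1$, and $g$ is cohomologically hyperbolic. The polynomial is irreducible, so no coordinate of any of the real eigenvectors $e_1,e_2,e_3$ vanishes.

On $(\bc^*)^3$ write $(\log|z_1|,\log|z_2|,\log|z_3|)=\sum_iu_ie_i$. On the open set $\{u_1>0,\,u_3>0\}$, the forward and the backward iterates converge locally uniformly to points of $\{0,\infty\}^3$. This set therefore lies in the Fatou set. It is, however, covered by the entire curves $t\mapsto z\cdot\exp(te_2)$.
\end{warning}

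In the presence of a compact group, averaging takes the place of the series. The Complement is the case of the following in which $\Phi$ is an open inclusion.

\begin{prop}\label{prop:rot}
Let $g$ be a cohomologically hyperbolic bimeromorphic self-map of $X$. Let $\rho$ be an automorphism of a complex manifold $U$ which generates a dense subgroup of a compact group $\Gamma\sbs\mathrm{Aut}(U)$. Let $\Phi:U\ra X$ be holomorphic and generically immersive, with image contained in no proper analytic subset of $X$, and suppose that $\Phi\circ\rho=g\circ\Phi$. Then $U$ is hyperbolic modulo a proper analytic subset.
\end{prop}
\begin{proof}
By \ref{lem:xie} and \ref{fact:big}.(b), there are an integer $n$, a proper analytic subset $B\sbs X$, and a smooth function $\psi\leq0$ on $X\bsh B$, such that $g^{\pm n}$ are holomorphic on $X\bsh B$ and
$$\ddc\psi\geq3\om-(g^n)^*\om-(g^{-n})^*\om.$$
We may suppose $B\neq\emptyset$. Since $\psi$ has analytic singularities on a modification of $X$, \L ojasiewicz's inequality gives $\psi\geq C\log\dist(\cdot,B)-C$.

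Put $\eta=\Phi^*\om$. The function $\psi\circ\Phi$ is bounded above, so it extends across $\Phi^{-1}(B)$ as a quasi-psh function, and on all of $U$,
$$\ddc(\psi\circ\Phi)\geq3\eta-(\rho^n)^*\eta-(\rho^{-n})^*\eta.$$
Averaging with respect to the Haar probability measure of $\Gamma$, we find
\begin{equation}\label{eq:average}
v=\int_\Gamma\psi\circ\Phi\circ\g\,d\g\leq0,\qquad\ddc v\geq\int_\Gamma\g^*\eta\,d\g\geq0.
\end{equation}
The form on the right is strictly positive wherever $\Phi$ is immersive.

It remains to bound $v$ from below. By the theorems of Bochner and Montgomery, \cite{bomo}, $\Gamma$ is a Lie group acting real analytically on $U$. If it has $q$ components, then each of them contains one of $1,\rho,\dots,\rho^{q-1}$. Put
$$N=\bigcup_{j=0}^{q-1}\rho^{-j}\Phi^{-1}(B),$$
and let $y_0\notin N$. The set of $\g$ with $\Phi(\g y_0)\in B$ is real analytic and contains no component of $\Gamma$, so it is nowhere dense.

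Near any $(\g_0,y_0)$, local equations of $B$ therefore give a real analytic function $Q(\g,y)\geq0$ such that $Q(\cdot,y_0)\not\equiv0$ and $\dist(\Phi(\g y),B)^2\geq Q(\g,y)$. By Weierstrass preparation, $Q$ is a unit, or a unit times a monic polynomial in a suitable coordinate on $\Gamma$. So the integral of $|\log Q(\cdot,y)|$ over a neighbourhood of $\g_0$ is bounded for $y$ near $y_0$. As $\Gamma$ is compact, $v$ is bounded near $y_0$.

By \eqref{eq:average} we may now apply \ref{fact:sibony} to $s=v\circ\vp$, for any disc $\vp$ in $U$. It follows that $\Kob_U$ is locally bounded below off the union of $N$ and the locus where $\Phi$ is not immersive.
\end{proof}

\end{document}
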